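\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{definition}{\sc Definition}[section]
\newtheorem{theorem}[definition]{\sc Theorem}
\newtheorem{lemma}[definition]{\sc Lemma}
\newtheorem{proposition}[definition]{\sc Proposition}
\newtheorem{corollary}[definition]{\sc Corollary}
\newtheorem{remark}[definition]{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\Ab}{\mathcal B}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short construction of global attractors for doubly nonlinear
evolution equations with non-monotone perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Akagi's theorem on global attractors for doubly
nonlinear evolution equations with non-monotone perturbations in reflexive
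Banach spaces. One energy inequality, weighted by the time variable, shows at
once that limits of solutions are solutions and that their energies converge at
every positive time. The attractor is then an intersection of nested compact
sets. The same inequality yields the existence of solutions, which the original
proof takes from a separate paper. Moreover, the structure condition coupling
the energy with the perturbation is replaced by a weaker one on the energy
alone.
\end{abstract}

\section{Introduction}

Let $V$ be a real reflexive Banach space, continuously and densely embedded in a
Hilbert space $H$, so that $V\hookrightarrow H\equiv H^*\hookrightarrow V^*$.
Let $\varphi,\psi:V\to[0,\infty]$ be proper, lower semicontinuous and convex,
with subdifferentials $\partial\varphi,\partial\psi:V\to2^{V^*}$, and let
$B:V\to2^{V^*}$ be an operator which need not be monotone. Given $f\in V^*$,
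$\lambda\in[0,1]$ and $u_0\in D(\varphi)$, we write (CP) for the Cauchy problem
\begin{equation}\label{CP}
 \partial\psi(u'(t))+\partial\varphi(u(t))+\lambda B(u(t))\ni f
 \ \text{ in }V^*,\quad t>0,\qquad u(0)=u_0 .
\end{equation}
The normalization $\varphi,\psi\ge0$ is the standing convention of~\cite{Ak}.

For $B=0$, the basic existence theory is due to Colli and
Visintin~\cite{CV,Colli}. Uniqueness can fail even in this case, and the
long-time behavior is therefore studied in the framework of Ball's generalized
semiflows~\cite{Ball}. Segatti~\cite{Seg} obtained a global attractor for $V=H$
and $B(u)=-u$. Akagi treated general perturbations in Banach spaces: he
constructed solutions in~\cite{AkEx} and the attractor in~\cite{Ak}. Rossi,
Segatti and Stefanelli~\cite{RSS} obtained attractors for unperturbed gradient
flows in metric spaces. Bacho, Emmrich and Mielke~\cite{BEM} proved existence
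and stability for perturbations that are continuous on energy sublevels and
bounded in terms of the energy. These last two works do not cover the setting
of~\cite{Ak}, where $B(u)$ may grow with $\partial\varphi(u)$.

Our first purpose is to simplify the proof of the main result
of~\cite[Theorem~5.1]{Ak}. The topology of the phase space requires convergence
of the energy $\varphi$, and this is the principal difficulty. In~\cite{Ak}, a
limit of solutions $u_n$ is identified by a maximal monotonicity argument which
uses the convergence of $\varphi(u_n(0))$. The convergence of $\varphi(u_n(t))$
is then obtained from three further lemmas: convergence of the lower limit
almost everywhere, Helly's selection theorem, and identification of the Helly
limit. A second estimate gives dissipativity, and Ball's criteria give the
attractor. Our proof rests instead on two observations.
\begin{enumerate}
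\item[(i)] If the equation is tested with $t\,u_n'(t)$, the initial energy
disappears. In the limit, the loss of energy at time $t$ and the error in the
equation are two non-negative numbers with non-positive sum, so both vanish
(Lemma~\ref{L:key}). This one step gives upper semicontinuity and compactness of
the semiflow.
\item[(ii)] The basic energy inequality controls $|\xi|^{p'}$, where
$\xi\in\partial\varphi(u)$, and not only $|u'|^p$. With this term retained, the
inequality is already dissipative (Lemma~\ref{L:abs}). In particular, no
hypothesis on $\pr{B(u)}{u}$ is needed.
\end{enumerate}
Our second purpose is to remove the dependence on the existence theory
of~\cite{AkEx}. Lemma~\ref{L:key} applies equally to approximate solutions, and
existence follows in little more than a page. Thus we use no result
of~\cite{Ak,AkEx} and no abstract theorem on attractors.

The individual tools are known. Passing to the limit through Fenchel's
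inequality is standard in the variational theory of doubly nonlinear equations,
which goes back to De~Giorgi and to Brezis and Ekeland (see
\cite{AGS,Ste,MRS,BEM}). Other time weights are used in that theory
in~\cite{Vis,PRS}. The weight $t$ is familiar from the smoothing effect for
gradient flows~\cite{Bre}, and deducing compactness from an energy equation is
Ball's method~\cite{Ball04}. Bounding the energy by its slope is a usual route to
decay estimates~\cite{AGS,RSS}, and the nested construction of attractors is
classical~\cite{Tem,MV}. For existence we combine the implicit Euler scheme with
Tonelli's device of a delay, a discrete form of which appears in~\cite{BEM}. What
we contribute is their combination into a short proof.

Section~\ref{S:P} collects definitions and facts of convex analysis.
Section~\ref{S:E} states the assumptions and the existence theorem, and derives
the energy inequality. The semiflow and the attractor are constructed in
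Sections~\ref{S:G} and~\ref{S:A}. Section~\ref{S:X} proves the existence theorem
and may be skipped by a reader who prefers to quote~\cite{AkEx}, as is done
in~\cite{Ak}.

\medskip\noindent
{\bf Notation.} We fix $p\in(1,\infty)$, put $p':=p/(p-1)$, and write $|\cdot|$
for the norms of both $V$ and $V^*$. We set
\[
 E(v):=\varphi(v)+|v|^p,\qquad E_\theta(v):=\varphi(v)+\theta|v|^p ,
\]
so that $\theta E\le E_\theta\le E$ for $0<\theta\le1$. The letter $C$ denotes
constants which depend only on $f$ and on the data in the assumptions.

\section{Generalized semiflows and convex functionals}\label{S:P}

We begin with the terminology of~\cite{Ball}.

\begin{definition}
A family $\G$ of maps from $[0,\infty)$ into a metric space $(X,d_X)$ is a
generalized semiflow if it has the following properties.
\begin{description}
\item[(H1)] Every $x\in X$ equals $u(0)$ for some $u\in\G$.
\item[(H2)] If $u\in\G$ and $\tau\ge0$, then $u(\cdot+\tau)\in\G$.
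\item[(H3)] If $u,w\in\G$ and $w(0)=u(\tau)$, then the map equal to $u$ on
$[0,\tau]$ and to $w(\cdot-\tau)$ on $(\tau,\infty)$ lies in $\G$.
\item[(H4)] If $u_n\in\G$ and $u_n(0)\to x$, then a subsequence converges at
every $t\ge0$ to some $u\in\G$.
\end{description}
\end{definition}

For $M\subset X$, put $T(t)M:=\{u(t);\ u\in\G,\ u(0)\in M\}$. By (H1)--(H3),
$T(0)M=M$ and $T(t+s)=T(t)T(s)$. The set $M$ is \emph{invariant} if $T(t)M=M$
for all $t\ge0$. A \emph{global attractor} is a compact invariant set $\A$ such
that
\[
 \dist(T(t)M,\A):=\sup_{x\in T(t)M}\,\inf_{y\in\A}d_X(x,y)\to0
 \quad\text{as }t\to\infty
\]
for every bounded $M$. Finally, $\omega(M)$ consists of all limits of sequences
$u_n(t_n)$, where $u_n\in\G$, $t_n\to\infty$, and $(u_n(0))$ is a bounded
sequence in $M$.

Next, let $F$ be a proper, lower semicontinuous, convex function on a reflexive
Banach space $Y$, with conjugate $F^*$. We use four standard facts.
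\begin{description}
\item[(F1)] The quantity $\Gamma_F(v,\zeta):=F(v)+F^*(\zeta)-\pr{\zeta}{v}$ is
non-negative, and it vanishes if and only if $\zeta\in\partial F(v)$. The
function $F^*$ is again proper, lower semicontinuous and convex.
\item[(F2)] If $\rho\ge0$ is bounded and measurable and $1<r<\infty$, then
$w\mapsto\int_0^t\rho F(w)\,ds\in(-\infty,\infty]$ is weakly lower
semicontinuous on $L^r(0,t;Y)$.
\item[(F3)] (Chain rule) If $u$ and $F\circ u$ are differentiable at $t$, then
$(F\circ u)'(t)=\pr{\zeta}{u'(t)}$ for all $\zeta\in\partial F(u(t))$. If
$u\in W^{1,p}(0,T;Y)$, $\zeta\in L^{p'}(0,T;Y^*)$ and $\zeta\in\partial F(u)$
a.e., then $F\circ u$ is finite and absolutely continuous on $[0,T]$.
\item[(F4)] If $F$ is coercive, it attains its minimum. If $F$ is everywhere
finite, it is continuous, and $\partial(F+G)=\partial F+\partial G$ for every
proper, lower semicontinuous, convex $G$.
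\end{description}
For (F1) and (F4), see~\cite[Chapters~I and~II]{ET}. Fact (F2) follows from
Fatou's lemma and convexity, since $F$ has a continuous affine minorant. The
first part of (F3) holds because $F(u(\cdot))-\pr{\zeta}{u(\cdot)}$ is minimal at
$t$. For the second, see~\cite[Lemme~3.3]{Bre} in Hilbert spaces and
\cite{Colli}, \cite[Corollary~2.4.10]{AGS} in general.

\section{Assumptions and global existence}\label{S:E}

The notion of solution and the assumptions below are those of~\cite{Ak}. We make
explicit the measurability of the sections, which is tacit there.

\begin{definition}
An absolutely continuous function $u:[0,T]\to V$ is a strong solution of
{\rm(CP)} on $[0,T]$ if $u(0)=u_0$, $\varphi\circ u$ is finite and absolutely
continuous on $[0,T]$, and there are strongly measurable
$\xi,g:(0,T)\to V^*$ such that
\[
 \xi\in\partial\varphi(u),\qquad g\in B(u),\qquad
 f-\lambda g-\xi\in\partial\psi(u')\qquad\text{a.e.\ in }(0,T).
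\]
A strong solution on $[0,\infty)$ is one on $[0,T]$ for every $T>0$.
\end{definition}

Put $\sigma:=\min\{2,p'\}$. All constants below are non-negative and independent
of $\lambda$, and (B2), (B3) are required for every $S>0$.
\begin{description}
\item[(A1)] $C_1|v|^p\le\psi(v)+C_2$ for all $v\in V$, where $C_1>0$.
\item[(A2)] $|\eta|^{p'}\le C_3\psi(v)+C_4$ whenever $\eta\in\partial\psi(v)$.
\item[($\Phi$1)] For some reflexive Banach space $X_0$ compactly embedded in $V$
and some non-decreasing $\ell_1:\mathbb R\to\mathbb R$, one has
$|v|_{X_0}\le\ell_1(|v|_H+\varphi(v))$ on $D(\partial\varphi)$.
\item[(B1)$_\varepsilon$] $D(\partial\varphi)\subset D(B)$, and
$|g|^{p'}\le\varepsilon|\xi|^\sigma+c_\varepsilon E(v)+c'_\varepsilon$ whenever
$\xi\in\partial\varphi(v)$ and $g\in B(v)$.
\item[(B2)] Suppose that $u_n\to u$ in $C([0,S];V)$, that $g_n\to g$ weakly in
$L^{p'}(0,S;V^*)$, and that $\xi_n\in L^\sigma(0,S;V^*)$. Suppose also that
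$\xi_n\in\partial\varphi(u_n)$ and $g_n\in B(u_n)$ a.e., and that
\[
 \sup_{[0,S]}\varphi(u_n)+\int_0^S\big(|u_n'|_H^p+|\xi_n|^\sigma\big)\,dt
\]
is bounded in $n$. Then $(g_n)$ is precompact in $L^{p'}(0,S;V^*)$, and
$g\in B(u)$ a.e.
\item[(B3)] $B$ has convex values. If $u\in C([0,S];V)\cap W^{1,p}(0,S;H)$,
$\varphi\circ u$ is bounded, and $\partial\varphi(u(\cdot))$ has a section in
$L^{p'}(0,S;V^*)$, then $B(u(\cdot))$ has a strongly measurable section.
\end{description}
In~\cite{Ak} one has $c'_\varepsilon=c_\varepsilon$; we separate the two
constants because the size of $c'_\varepsilon$ plays no role. Condition
($\Phi$1) is used only through the fact that, for each $R>0$,
\begin{equation}\label{Q}
 Q_R:=\overline{\{v\in D(\partial\varphi);\ E(v)\le R\}}
 \quad\text{is compact in }V.
\end{equation}

All our estimates come from the following pointwise inequality.

\begin{lemma}\label{L:pt}
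Assume {\rm(A1)} and {\rm(A2)}. There are $a\in(0,1]$ and $K>0$, depending only
on $p,C_1,C_3$, such that for $v\in V$ and $\xi,h\in V^*$ with
$h-\xi\in\partial\psi(v)$,
\begin{equation}\label{pt}
 \pr{\xi}{v}+2a\big(|v|^p+|\xi|^{p'}\big)\le K|h|^{p'}+C .
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta:=h-\xi$ and $b:=\frac14\min\{C_1,(C_3+1)^{-1}\}$, and fix
$v_0\in D(\psi)$. By (A1), (A2) and Young's inequality,
\[
 2b\big(|v|^p+|\eta|^{p'}\big)-C\le\psi(v)\le\psi(v_0)+\pr{\eta}{v-v_0}
 \le\pr{\eta}{v}+b|\eta|^{p'}+C .
\]
Since $\pr{\eta}{v}\le b|v|^p+b^{1-p'}|h|^{p'}-\pr{\xi}{v}$, we get
\[
 \pr{\xi}{v}+b\big(|v|^p+|\eta|^{p'}\big)\le b^{1-p'}|h|^{p'}+C .
\]
As $2^{-p'}|\xi|^{p'}\le|\eta|^{p'}+|h|^{p'}$, we may take $2a:=2^{-p'}b$ and
$K:=b^{1-p'}+b$.
\end{proof}

\emph{In the rest of the paper we assume {\rm(A1), (A2), ($\Phi$1),
(B1)$_\varepsilon$, (B2), (B3)} with}
\[
 \varepsilon\le\varepsilon_0:=\frac{a}{2^{p'}K},
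 \qquad\text{\emph{and we put}}\quad
 \kappa:=\frac{a\,c_\varepsilon\lambda^{p'}}{\varepsilon_0}.
\]
Since $|\xi|^\sigma\le|\xi|^{p'}+1$, condition (B1)$_\varepsilon$ gives
\begin{equation}\label{pert}
 K|f-\lambda g|^{p'}\le a|\xi|^{p'}+\kappa E(v)+C
 \quad\text{for }\xi\in\partial\varphi(v),\ g\in B(v).
\end{equation}
Now let $u$ and $\varphi\circ u$ be absolutely continuous, with
$\xi\in\partial\varphi(u)$ and $h-\xi\in\partial\psi(u')$ a.e., and let
$0<\theta\le a$. From \eqref{pt}, (F3) and $(|u|^p)'\le|u'|^p+p|u|^p$ we obtain
\begin{equation}\label{en0}
 \frac{d}{dt}E_\theta(u)+a|u'|^p+2a|\xi|^{p'}\le K|h|^{p'}+p\theta E(u)+C
 \quad\text{a.e.}
\end{equation}
In view of \eqref{pert}, every strong solution of (CP) therefore satisfies
\begin{equation}\label{en}
 \frac{d}{dt}E_\theta(u)+a\big(|u'|^p+|\xi|^{p'}\big)\le(\kappa+p\theta)E(u)+C
 \quad\text{a.e.}
\end{equation}

The next result is due to Akagi~\cite{AkEx}. We reprove it in \S\ref{S:X}.

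\begin{theorem}[Global existence]\label{T:ex}
For all $\lambda\in[0,1]$, $u_0\in D(\varphi)$ and $T>0$, problem {\rm(CP)} has a
strong solution $u\in W^{1,p}(0,T;V)$ with $\xi,g\in L^{p'}(0,T;V^*)$.
\end{theorem}

\section{Construction of the generalized semiflow}\label{S:G}

The phase space is $X:=D(\varphi)$ with the metric
\[
 d_X(v,w):=|v-w|+|\varphi(v)-\varphi(w)| .
\]
A subset of $X$ is bounded if and only if $E$ is bounded on it. Let $\G$ be the
set of all strong solutions of (CP) on $[0,\infty)$, with arbitrary initial
values in $X$. We shall prove the following statement, which is
\cite[Theorem~4.1]{Ak}.

\begin{theorem}\label{T:gs}
For every $\lambda\in[0,1]$, $\G$ is a generalized semiflow in $X$.
\end{theorem}

The main step is the next lemma, in which nothing is assumed about the initial
energies. For exact solutions, that is, when $\xi_n\in\partial\varphi(u_n)$ a.e.,
hypothesis (ii) is automatic by (F1) and (F3). The extra generality serves only
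in \S\ref{S:X}.

\begin{lemma}\label{L:key}
Let $u_n\to u$ strongly in $C([0,T];V)$ and weakly in $W^{1,p}(0,T;V)$. Let
$\xi_n\to\xi$ weakly and $h_n\to h$ strongly in $L^{p'}(0,T;V^*)$. Suppose that
each $\varphi\circ u_n$ is absolutely continuous on $[0,T]$, and that
\begin{enumerate}
\item[\rm(i)] $h_n-\xi_n\in\partial\psi(u_n')$ a.e.;
\item[\rm(ii)] $(\varphi\circ u_n)'\le\pr{\xi_n}{u_n'}$ a.e., and
$\int_0^T\Gamma_\varphi(u_n,\xi_n)\,ds\to0$.
\end{enumerate}
Then $\xi\in\partial\varphi(u)$ and $h-\xi\in\partial\psi(u')$ a.e.,
$\varphi\circ u$ is absolutely continuous on $[0,T]$, and
$\varphi(u_n(t))\to\varphi(u(t))$ for every $t\in(0,T]$.
\end{lemma}

\begin{proof}
Fix $t\in(0,T]$. By (ii),
$\int_0^t(\varphi(u_n)+\varphi^*(\xi_n))\,ds\to\int_0^t\pr{\xi}{u}\,ds$. Hence
(F1) and (F2) give
\begin{align*}
 \limsup_{n\to\infty}\int_0^t\varphi(u_n)\,ds
 &\le\int_0^t\big(\pr{\xi}{u}-\varphi^*(\xi)\big)\,ds\\
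 &\le\int_0^t\varphi(u)\,ds\le\liminf_{n\to\infty}\int_0^t\varphi(u_n)\,ds .
\end{align*}
The second term is less than $+\infty$, so all four are finite and equal. Thus
$\int_0^t\varphi(u_n)\,ds\to\int_0^t\varphi(u)\,ds$, and
$\xi\in\partial\varphi(u)$ a.e. By (F3), $\varphi\circ u$ is absolutely
continuous with derivative $\pr{\xi}{u'}$.

Put $\eta_n:=h_n-\xi_n$ and $\eta:=h-\xi$. By (i), (ii) and (F1),
\[
 (\varphi\circ u_n)'+\psi(u_n')+\psi^*(\eta_n)\le\pr{h_n}{u_n'}\quad\text{a.e.}
\]
We multiply by the time variable $s$ and integrate by parts:
\begin{equation}\label{weight}
 t\varphi(u_n(t))+\int_0^ts\big(\psi(u_n')+\psi^*(\eta_n)\big)\,ds
 \le\int_0^t\big(\varphi(u_n)+s\pr{h_n}{u_n'}\big)\,ds .
\end{equation}
The right-hand side converges to
\[
 \int_0^t\big(\varphi(u)+s\pr{h}{u'}\big)\,ds
 =t\varphi(u(t))+\int_0^ts\pr{\eta}{u'}\,ds ,
\]
where the equality comes from $(\varphi\circ u)'=\pr{h-\eta}{u'}$. Applying (F2)
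to the integral on the left of \eqref{weight}, we arrive at
\[
 t\Big(\limsup_{n\to\infty}\varphi(u_n(t))-\varphi(u(t))\Big)
 +\int_0^ts\,\Gamma_\psi(u',\eta)\,ds\le0 .
\]
The first term is non-negative because
$\liminf\varphi(u_n(t))\ge\varphi(u(t))$, and the second by (F1). Hence both
vanish. Therefore $\varphi(u_n(t))\to\varphi(u(t))$, and
$\eta\in\partial\psi(u')$ a.e.\ in $(0,t)$.
\end{proof}

\begin{proposition}\label{P:cpt}
Let $u_n\in\G$ with $(u_n(0))$ bounded in $X$. Then there is $u\in\G$ such that,
along a subsequence, $u_n(0)\to u(0)$ in $V$ and $u_n(t)\to u(t)$ in $X$ for all
$t>0$.
\end{proposition}

\begin{proof}
Fix $T>0$, and let $\xi_n,g_n$ be sections associated with $u_n$. By \eqref{en}
with $\theta=a$ and Gronwall's inequality, there is $R$ independent of $n$ with
\begin{equation}\label{bound}
 \sup_{[0,T]}E(u_n)+\int_0^T\big(|u_n'|^p+|\xi_n|^{p'}\big)\,dt\le R .
\end{equation}
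Hence the $u_n$ are equicontinuous in $V$. They take values in the compact set
$Q_R$ of \eqref{Q} for a.e.\ $t$, and so for all $t\in[0,T]$. By
(B1)$_\varepsilon$, $(g_n)$ is bounded in $L^{p'}(0,T;V^*)$. Ascoli's theorem and
reflexivity give a subsequence along which $u_n\to u$ strongly in $C([0,T];V)$
and weakly in $W^{1,p}(0,T;V)$, while $\xi_n\to\xi$ and $g_n\to g$ weakly in
$L^{p'}(0,T;V^*)$. By (B2), $g_n\to g$ strongly and $g\in B(u)$ a.e.

Lemma~\ref{L:key} with $h_n=f-\lambda g_n$ now shows that $u$ is a strong
solution on $[0,T]$ and that $u_n(t)\to u(t)$ in $X$ for $0<t\le T$. We conclude
by taking a diagonal subsequence over $T\in\mathbb N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:gs}]
Properties (H2) and (H3) hold because the equation is autonomous. Concatenating
solutions given by Theorem~\ref{T:ex} on intervals of length one, we get (H1).
Property (H4) is contained in Proposition~\ref{P:cpt}, since convergence in $X$
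at $t=0$ is its hypothesis.
\end{proof}

\section{Construction of the global attractor}\label{S:A}

We impose one more condition, which does not involve $B$.
\begin{description}
\item[(S0)] There are $\alpha>0$ and $C_6\ge0$ such that
$\alpha E(v)\le\pr{\xi}{v}+C_6$ whenever $\xi\in\partial\varphi(v)$.
\end{description}
The structure condition (S1) of~\cite{Ak} requires
$\alpha E(v)\le\pr{\xi+\lambda g}{v}+C_6(\lambda)$ for all
$\xi\in\partial\varphi(v)$, $g\in B(v)$ and $\lambda\in[0,\bar\lambda]$, with
some $\bar\lambda\in(0,1]$. Since $D(\partial\varphi)\subset D(B)$, its case
$\lambda=0$ is exactly (S0). Hence the following theorem contains
\cite[Theorem~5.1]{Ak}, with any $\lambda_0\in(0,\bar\lambda]$ that satisfies
\eqref{small}.

\begin{theorem}\label{T:at}
In addition to the assumptions of {\rm\S\ref{S:E}}, suppose that {\rm(S0)} holds
and that $\lambda\in[0,1]$ satisfies
\begin{equation}\label{small}
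 c_\varepsilon\lambda^{p'}<\varepsilon_0(\alpha/2)^{p'} .
\end{equation}
Then $\G$ has a unique global attractor $\A$. It is the maximal compact invariant
subset of $X$, and
\[
 \A=\bigcup\{\omega(M);\ M\subset X\text{ is bounded}\}=\omega(X).
\]
\end{theorem}

We first read off an absorbing set from \eqref{en}.

\begin{lemma}\label{L:abs}
Under the assumptions of Theorem~{\rm\ref{T:at}}, there is a non-empty bounded
set $\Ab\subset X$, closed in $V$, such that $T(t)\Ab\subset\Ab$ for all $t\ge0$,
and such that every bounded $M\subset X$ satisfies $T(\tau)M\subset\Ab$ for some
$\tau\ge0$.
\end{lemma}

\begin{proof}
Insert $\pr{\xi}{v}\le(\alpha/2)|v|^p+(\alpha/2)^{1-p'}|\xi|^{p'}$ into (S0) to
get
\[
 (\alpha/2)^{p'}E(v)\le|\xi|^{p'}+C\quad\text{for }\xi\in\partial\varphi(v).
\]
By \eqref{small}, we can fix $\theta\in(0,a]$ with
$\beta:=a(\alpha/2)^{p'}-\kappa-p\theta>0$. Then \eqref{en} and $E_\theta\le E$
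give $\frac{d}{dt}E_\theta(u)+\beta E_\theta(u)\le\beta L$ a.e.\ for all
$u\in\G$, where $L\ge0$ does not depend on $u$. Consequently
\[
 E_\theta(u(t))\le e^{-\beta t}E_\theta(u(0))+(1-e^{-\beta t})L ,
\]
and $\Ab:=\{v\in V;\ E_\theta(v)\le L+1\}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:at}]
For $t>0$, put $\Ab_t:=T(t)\Ab$. These sets are non-empty, and they decrease with
$t$ because $T(s)\Ab\subset\Ab$. They are compact in $X$ by
Proposition~\ref{P:cpt}, since $\Ab$ is bounded in $X$ and closed in $V$.
Therefore
\[
 \A:=\bigcap_{t>0}\Ab_t
\]
is non-empty and compact. Moreover, if $x_n\in\Ab_{t_n}$ and $t_n\to\infty$, then
a subsequence of $(x_n)$ converges in $X$ to a point of $\A$. It follows that
$\dist(\Ab_t,\A)\to0$. For bounded $M$ and $\tau$ as in Lemma~\ref{L:abs}, we
have $T(t)M\subset\Ab_{t-\tau}$ when $t>\tau$. Thus $\A$ attracts $M$.

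To prove invariance, fix $t>0$. First,
$T(t)\A\subset\bigcap_{s>0}\Ab_{s+t}=\A$. Conversely, let $x\in\A$. Since
$x\in T(t)\Ab_n$ for each $n\in\mathbb N$, there are $u_n\in\G$ with
$u_n(0)\in\Ab_n$ and $u_n(t)=x$. Along a subsequence, $u_n(0)\to y\in\A$, and
(H4) provides $u\in\G$ with $u(0)=y$ and $u(t)=x$. Hence $T(t)\A=\A$, and $\A$ is
a global attractor.

If $\A'$ is any global attractor and $M$ is bounded and invariant, then
$\dist(M,\A')=\dist(T(t)M,\A')\to0$, so $M\subset\A'$. This proves maximality and
uniqueness. Finally, $\omega(X)$ is by definition the union of the sets
$\omega(M)$ with $M$ bounded. Each of them lies in $\A$ by attraction, and
$\A\subset\omega(\A)$ by invariance.
\end{proof}

The subcritical case \cite[Corollary~5.6]{Ak} follows as well, again with (S0) in
place of (S1).

\begin{corollary}
Assume {\rm(A1), (A2), ($\Phi$1), (B2), (B3), (S0)} and
$D(\partial\varphi)\subset D(B)$. Suppose that for some $c\ge0$ and $r\in[0,1)$,
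\[
 |g|^{p'}\le\varepsilon_0|\xi|^\sigma+c\big(E(v)^r+1\big)
 \quad\text{for all }\xi\in\partial\varphi(v),\ g\in B(v).
\]
Then the conclusion of Theorem~{\rm\ref{T:at}} holds for every $\lambda\in[0,1]$.
\end{corollary}

\begin{proof}
For each $\mu>0$ we have $cE(v)^r\le\mu E(v)+C_\mu$. Hence
(B1)$_{\varepsilon_0}$ holds with $c_{\varepsilon_0}$ as small as we please, and
\eqref{small} can be met for $\lambda=1$.
\end{proof}

\begin{remark}
{\rm
Since $\pr{\xi}{v}\ge\varphi(v)-\varphi(0)$, condition (S0) holds whenever
$\varphi(0)<\infty$ and $|v|^p\le C(\varphi(v)+1)$. This is the case in the
attractor theorems for both Allen--Cahn equations of~\cite[\S6]{Ak}. The
estimates of $\pr{B(u)}{u}$ made there can therefore be omitted.
}
\end{remark}

\section{Proof of global existence}\label{S:X}

We now derive Theorem~\ref{T:ex} from Lemma~\ref{L:key}, whose proof did not use
it. We first solve the equation with a prescribed right-hand side. Results of
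this type go back to~\cite{CV,Colli}.

\begin{lemma}\label{L:mono}
For $T>0$, $h\in L^{p'}(0,T;V^*)$ and $u_0\in D(\varphi)$, there are
$u\in W^{1,p}(0,T;V)$ and $\xi\in L^{p'}(0,T;V^*)$ such that $u(0)=u_0$ and,
almost everywhere, $\xi\in\partial\varphi(u)$ and $h-\xi\in\partial\psi(u')$.
\end{lemma}

\begin{proof}
The function $\psi$ is everywhere finite. Indeed, let $x\in V$ and
$v_0\in D(\psi)$, and let $v$ minimize $\psi+m|\cdot-x|$, where $m>0$. If
$v\ne x$, then (F4) gives an element of $\partial\psi(v)$ of norm $m$. By (A2),
$m^{p'}\le C_3(\psi(v_0)+m|v_0-x|)+C_4$, which fails for large $m$. For such $m$
we have $x=v\in D(\psi)$.

Let $\tau:=T/n$, $I_k:=[(k-1)\tau,k\tau]$, and let $h^k$ be the mean of $h$ over
$I_k$. Starting from $u^0:=u_0$, choose a minimizer $u^k$ of
\[
 w\mapsto\tau\psi\big((w-u^{k-1})/\tau\big)+\varphi(w)-\pr{h^k}{w},
 \qquad k=1,\dots,n,
\]
and put $v^k:=(u^k-u^{k-1})/\tau$. By (F4), there is
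$\xi^k\in\partial\varphi(u^k)$ with $h^k-\xi^k\in\partial\psi(v^k)$. Let $u_n$ be
the piecewise affine interpolant of the $u^k$, and let $\xi_n,h_n$ equal
$\xi^k,h^k$ in the interior of $I_k$. Then $h_n\to h$ in $L^{p'}(0,T;V^*)$.

On $I_k$, the function $t\mapsto\Gamma_\varphi(u_n(t),\xi^k)$ is finite, convex
and lower semicontinuous, hence absolutely continuous. It is non-negative and
vanishes at $k\tau$, so it is non-increasing, with maximum
\[
 d^k:=\varphi(u^{k-1})-\varphi(u^k)+\tau\pr{\xi^k}{v^k}\ge0 .
\]
Thus $\varphi\circ u_n$ is absolutely continuous,
$(\varphi\circ u_n)'\le\pr{\xi_n}{u_n'}$ a.e., and
$\int_0^T\Gamma_\varphi(u_n,\xi_n)\,dt\le\tau\sum_kd^k$. Summing \eqref{pt} and
using Jensen's inequality, we find for $j\le n$ that
\[
 \varphi(u^j)+\sum_{k\le j}d^k+2a\int_0^{j\tau}\big(|u_n'|^p+|\xi_n|^{p'}\big)\,dt
 \le\varphi(u_0)+K\int_0^T|h|^{p'}dt+CT .
\]
Hence $\tau\sum_kd^k\to0$, and $(u_n)$ and $(\xi_n)$ are bounded in
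$W^{1,p}(0,T;V)$ and $L^{p'}(0,T;V^*)$, respectively. Furthermore, for some $R$
independent of $n$, the values of $u_n$ lie in the closed convex hull of
$Q_R\cup\{u_0\}$, which is compact. By Ascoli's theorem and reflexivity,
Lemma~\ref{L:key} applies to a subsequence and gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ex}]
Let $\delta:=T/n$. We construct $u_n$ with $u_n(0)=u_0$ and sections
$\xi_n\in\partial\varphi(u_n)$, $g_n\in B(u_n)$ such that
\[
 h_n-\xi_n\in\partial\psi(u_n')\ \text{ a.e.},\qquad
 h_n(t):=\begin{cases}f,&0<t<\delta,\\
 f-\lambda g_n(t-\delta),&\delta<t<T.\end{cases}
\]
This is done on successive intervals of length $\delta$. On each of them $h_n$ is
already known, and Lemma~\ref{L:mono} provides $u_n$ and $\xi_n$. By (F3),
$\varphi\circ u_n$ is finite and absolutely continuous up to the endpoints. Then
(B3) provides $g_n$, which is in $L^{p'}$ by (B1)$_\varepsilon$.

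By \eqref{pert}, for $0\le t\le T$,
\[
 \int_0^tK|h_n|^{p'}ds\le CT+\int_0^t\big(a|\xi_n|^{p'}+\kappa E(u_n)\big)\,ds .
\]
Integrating \eqref{en0} with $\theta=a$ and applying Gronwall's inequality, we
recover \eqref{bound}. The argument following \eqref{bound} gives a subsequence
along which $u_n$ and $\xi_n$ converge as required in Lemma~\ref{L:key}, and
$g_n\to g$ strongly in $L^{p'}(0,T;V^*)$ with $g\in B(u)$ a.e. Since translations
are continuous in $L^{p'}$, also $h_n\to f-\lambda g$ strongly. By
Lemma~\ref{L:key}, $u$ is a strong solution of (CP) on $[0,T]$.
\end{proof}

\end{document}
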